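\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Fixed angle scattering with $n-1$ plane waves]{Fixed angle magnetic scattering with $n-1$ plane waves in even dimensions}
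\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a compactly supported magnetic field and electric potential in $\R^n$ from the scattering amplitudes of finitely many plane waves. For even $n$ we prove that any $n-1$ linearly independent incident directions suffice, and that no smaller number does. We also show that in every even dimension a single plane wave determines an electric potential. For odd $n$ we prove uniqueness from $n-1$ pairs of opposite directions, which is optimal among symmetric sets of directions. This improves a theorem of Mero\~no, Potenciano-Machado and Salo, which uses $2n$ directions and a vanishing condition on the magnetic potentials. The proofs rely on Fourier analysis at complex frequencies and on the logarithmic branching of the resolvent.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

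This paper is about the number of plane waves needed to determine a magnetic Schr\"odinger operator. Let $n\ge2$ and $D=-i\nabla$. Write $B_r=\{x\in\R^n:|x|<r\}$ and $B=B_1$, and fix the integer
\[
s=\lfloor n/2\rfloor+1 .
\]
We call $(\A,q)$ an \emph{admissible pair} if $\A\in C^{s+2}_c(B;\R^n)$ and $q\in C^{s+1}_c(B;\R)$. Any other compact support can be brought into $B$ by a dilation. The corresponding Hamiltonian is
\[
H_{\A,q}=(D+\A)^2+q=-\Delta+\V,\qquad \V=2\A\cdot D+V,\qquad V=D\cdot\A+\A^2+q .
\]
For $\la>0$ and $\omega\in S^{n-1}$, the equation $(H_{\A,q}-\la^2)\psi=0$ has exactly one solution $\psi(x,\la,\omega)$ such that $\psi-e^{i\la\omega\cdot x}$ satisfies the outgoing radiation condition. The \emph{scattering amplitude} $a_{\A,q}$ is defined by
\[
\psi(r\theta,\la,\omega)=e^{i\la r\omega\cdot\theta}+e^{i\la r}r^{-\frac{n-1}2}a_{\A,q}(\la,\theta,\omega)+o(r^{-\frac{n-1}2}),\qquad r\to\infty .
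\]
Fix a nonempty open interval $I\subset(0,\infty)$. We say that two admissible pairs \emph{have the same data in the direction $\omega$} if
\[
a_{\A_1,q_1}(\la,\theta,\omega)=a_{\A_2,q_2}(\la,\theta,\omega)\qquad\text{for all }\la\in I,\ \theta\in S^{n-1}.
\]
Adding the gradient of a compactly supported function to $\A$ does not change the amplitude. The fixed angle problem therefore asks for the magnetic field $d\A$ and the potential $q$, given the data in one direction or in a few directions.

Let us review what is known. For $\A=0$ and one direction, uniqueness holds for small or generic potentials \cite{St,BCLMRV}. Rakesh and Salo \cite{RS1,RS2} proved that two opposite directions always determine $q$, and that one is enough under symmetry or control assumptions. They left the general problem with one direction open. Solutions of it for $\A=0$ have been announced in \cite{Ramm,Si}. We have not been able to verify those arguments and make no use of them. The recent paper \cite{HZZZ}, which recovers the support of a rough potential by means of complex wave numbers, still works with two opposite directions. Variants with a Riemannian metric or with time dependent coefficients are treated in \cite{MS,KRS}.

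The closest earlier work is that of Mero\~no, Potenciano-Machado and Salo. They proved in \cite[Theorem 1.1]{MPS} that the $2n$ directions $\pm e_1,\dots,\pm e_n$ determine $d\A$ and $q$, provided that
\begin{equation}\label{eq:cond}
\int_{-\infty}^\infty e_n\cdot\A_k(x+te_n)\,dt=0\qquad\text{for all }x\in\R^n,\ k=1,2,
\end{equation}
and that the coefficients have at least $\frac32n+10$ derivatives. We know of no later improvement of this theorem. Our main result removes \eqref{eq:cond}, lowers the regularity, and reduces the number of directions in every dimension.

\begin{Theorem}\label{thm:main}
Let $n\ge2$ and let $\omega_1,\dots,\omega_{n-1}\in S^{n-1}$ be linearly independent. Put
\[
\Omega=\{\omega_1,\dots,\omega_{n-1}\}\ \text{ if $n$ is even},\qquad
\Omega=\{\pm\omega_1,\dots,\pm\omega_{n-1}\}\ \text{ if $n$ is odd}.
\]
If two admissible pairs have the same data in all the directions of $\Omega$, then $d\A_1=d\A_2$ and $q_1=q_2$. More precisely, $\A_1-\A_2=\nabla f$ for a function $f$ supported in $\ol B$.
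\end{Theorem}

\noindent For $n=2$ this says that one plane wave determines both the magnetic field and the electric potential. The number $n-1$ cannot be lowered.

\begin{Theorem}\label{thm:sharp}
If $\Omega\subset S^{n-1}$ spans a subspace of dimension at most $n-2$, there is a smooth admissible pair with $d\A\ne0$ and $q\neq0$ such that $a_{\A,q}(\la,\theta,\omega)=0$ for all $\la>0$, $\theta\in S^{n-1}$ and $\omega\in\Omega$.
\end{Theorem}

\noindent Thus, for even $n$, \emph{a set of incident directions determines $(d\A,q)$ if and only if its span has dimension at least $n-1$.} For odd $n$ the same criterion holds for sets with $\Omega=-\Omega$. We have not been able to remove this symmetry assumption. In odd dimensions we only know that the least number of directions lies between $n-1$ and $2n-2$.

The distinction between even and odd dimensions comes from the next result.

\begin{Theorem}\label{thm:opposite}
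Let $n$ be even. If two admissible pairs have the same data in a direction $\omega$, then they have the same data in the direction $-\omega$.
\end{Theorem}

\noindent This settles the problem with one direction for electric potentials in even dimensions, also in the presence of a known magnetic field.

\begin{Corollary}\label{cor:single}
Let $n$ be even. If two admissible pairs with $d\A_1=d\A_2$ have the same data in one direction, then $q_1=q_2$.
\end{Corollary}

\noindent Theorem \ref{thm:main} also reduces the number of directions in \cite[Theorem 1.2]{MPS}, where the zeroth order coefficient $V$ is fixed and $\A$ is sought. Indeed, $\Im V=-\nabla\cdot\A_k$, so in that case $f$ is harmonic with compact support, and $\A_1=\A_2$.

The proofs in \cite{RS1,RS2,MPS} apply Carleman estimates to the wave equation, following Bukhgeim and Klibanov \cite{BK}. From them we take the use of an exponential weight, the pairing of opposite directions, and the gauge in which $\A_1-\A_2$ is orthogonal to $\omega$. We work instead in the frequency domain. The Fourier transform of the difference of the coefficients at a point $\zeta\in\C^n$ is probed by a solution with phase $\la\omega\cdot x$, where $\la=-\zeta^2/(2\omega\cdot\zeta)$. The wave with direction $\omega$ provides such a solution when $\Im\la>0$, and the opposite wave provides it when $\Im\la<0$. Since the coefficients are real, one pair of directions then controls two functions, namely $q_1-q_2$ and the divergence of $\A_1-\A_2$ in the above gauge. This is why $n-1$ pairs are enough.

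For Theorem \ref{thm:opposite} we continue the amplitude to the Riemann surface of $\log\la$. On the sheet reached after $l$ half turns, with $l$ odd, the incident wave is reversed and the free resolvent is changed by $l$ times a smoothing operator. The dependence on $l$ is through entire functions of order less than one, so we can interpolate from the odd integers to $l=0$. The relation between the sheets is classical in the theory of resonances, see \cite{CH}. We have not seen it used in this way.

Section \ref{sec:direct} collects the properties of the scattering solutions. In Section \ref{sec:weighted} we prove the weighted estimate for one pair of directions, and in Section \ref{sec:pairs} we deduce uniqueness from $n-1$ pairs. The four results above are proved in Section \ref{sec:reduce}. The high frequency bounds for the direct problem are proved in Appendix \ref{app}.

\section{The direct problem at complex frequencies}\label{sec:direct}

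The dot product on $\C^n$ is bilinear, $\zeta^2=\zeta\cdot\zeta$, and $|\zeta|$ is the Hermitian norm. A subscript $k=1,2$ indicates the pair $(\A_k,q_k)$ to which an object belongs.

\subsection*{Analytic continuation}
We first recall some standard facts, see \cite{Ya,DZ}. Write $\la=e^\tau$ with $\tau\in\C$, and let $R_0(\tau)$ be the convolution with
\begin{equation}\label{eq:green}
\frac i4\Big(\frac{\la}{2\pi|x|}\Big)^{\mu}H^{(1)}_\mu(\la|x|),\qquad\mu=\frac n2-1 .
\end{equation}
This is an entire family of bounded operators $L^2(B)\to H^2(B_r)$ for every $r$. It is the outgoing free resolvent for real $\tau$, and it is $(-\Delta-\la^2)^{-1}$ for $0<\Im\tau<\pi$.

The operator $\V R_0(\tau)$ is compact on $L^2(B)$. For real $\tau$, Rellich's theorem and unique continuation show that $1+\V R_0(\tau)$ is invertible. By the analytic Fredholm theorem it is invertible outside a discrete subset of $\C$, and
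\begin{equation}\label{eq:g}
g(\tau,\omega)=(1+\V R_0(\tau))^{-1}\V e^{i\la\omega\cdot x}
\end{equation}
is meromorphic in $\tau\in\C$. For real $\tau$ one has, with a constant $c_n\ne0$,
\begin{equation}\label{eq:amp}
\psi=e^{i\la\omega\cdot x}-R_0(\tau)g,\qquad a_{\A,q}(\la,\theta,\omega)=c_n\la^{\frac{n-3}2}\int e^{-i\la\theta\cdot x}g(\tau,\omega)\,dx .
\end{equation}

The spectrum of $H=H_{\A,q}$ lies in $[-\norm q_{L^\infty},\infty)$. Hence $R(\la)=(H-\la^2)^{-1}$ exists when $\Im\la>0$ and $|\la|$ is large. There the continuation of $\psi$ to $0<\Im\tau<\pi$ is given by
\[
\psi(\cdot,\la,\omega)=e^{i\la\omega\cdot x}-R(\la)\V e^{i\la\omega\cdot x}.
\]
If two pairs have the same data in the direction $\omega$, Rellich's theorem gives $\psi_1=\psi_2$ outside $\ol B$ for $\la\in I$. By analytic continuation,
\begin{equation}\label{eq:outside}
\psi_1(\cdot,\la,\omega)=\psi_2(\cdot,\la,\omega)\quad\text{in }\R^n\setminus\ol B,\qquad\text{for }\Im\la>0\text{ and }|\la|\text{ large}.
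\end{equation}

\subsection*{High frequency behavior}
We remove the oscillation by setting
\[
m(x,\la,\omega)=e^{-i\la\omega\cdot x}\psi(x,\la,\omega),\qquad G(\la)=e^{-i\la\omega\cdot x}R(\la)e^{i\la\omega\cdot x},
\]
\[
L_\la=e^{-i\la\omega\cdot x}(H-\la^2)e^{i\la\omega\cdot x}=H+2\la\omega\cdot(D+\A).
\]
Then $L_\la m=0$. Define also
\[
f_\omega(x)=\int_{-\infty}^0\omega\cdot\A(x+t\omega)\,dt .
\]

\begin{Proposition}\label{prop:high}
Let $(\A,q)$ be admissible, $\omega\in S^{n-1}$ and $r\ge1$. There are $\Lambda_0,C>0$ such that the following holds for $\Im\la>0$, $|\la|\ge\Lambda_0$. If $0\le l\le s+1$ is an integer and $F\in H^l(\R^n)$ is supported in $\ol B_r$, then
\begin{equation}\label{eq:G}
\norm{G(\la)F}_{H^l(B_r)}\le C|\la|^{-1}\norm F_{H^l}.
\end{equation}
Moreover $\norm{m(\cdot,\la,\omega)}_{H^{s+1}(B_r)}\le C$, and $m(\cdot,\la,\omega)\to e^{-if_\omega}$ in $H^s(B_r)$ as $|\la|\to\infty$ with $\Im\la>0$.
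\end{Proposition}

\noindent The proof is in Appendix \ref{app}. The next lemma contains all the information that we extract from one pair of directions.

\begin{Lemma}\label{lem:diff}
Assume that two admissible pairs have the same data in the directions $\omega$ and $-\omega$. Put
\[
f=f_{1,\omega}-f_{2,\omega},\qquad\bb=\A_1-\A_2-\nabla f,\qquad p=q_1-q_2,\qquad h=p-i\nabla\cdot\bb .
\]
Then $f\in C^{s+2}$ is supported in $\ol B$, and $\omega\cdot\bb=0$. For $\la\in\C\setminus\R$ with $|\la|$ large there are functions $v_\la$ and $w_\la$ with the following properties, where $C$ is independent of $\la$.
\begin{itemize}
\item[i)] With $L_{1,\la}=H_1+2\la\omega\cdot(D+\A_1)$ and $M=2D+\A_1+\A_2+\nabla f$, one has
\begin{equation}\label{eq:w}
L_{1,\la}w_\la=-hv_\la-\bb\cdot Mv_\la\qquad\text{in }\R^n.
\end{equation}
\item[ii)] $\norm{v_\la}_{H^{s+1}(B_2)}\le C$. There are $v_\pm\in C^s(\R^n)$ with $|v_\pm|=1$ such that $v_\la\to v_\pm$ in $H^s(B_2)$ as $|\la|\to\infty$ with $\pm\Im\la>0$.
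\item[iii)] $\norm{w_\la}_{H^{s+1}}+|\la|\norm{w_\la}_{H^s}\le C$, and $w_\la$ vanishes outside any closed ball that contains the supports of $\bb$ and $p$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{eq:outside} and Proposition \ref{prop:high} we have $e^{-if}=1$ in the connected set $\R^n\setminus\ol B$. Since $f$ is continuous and vanishes for $\omega\cdot x<-1$, it vanishes outside $\ol B$. The identity $\omega\cdot\bb=0$ follows from $\omega\cdot\nabla f_{k,\omega}=\omega\cdot\A_k$.

For $\pm\Im\la>0$ define
\[
v_\la=e^{-if}m_2(\cdot,\pm\la,\pm\omega),\qquad w_\la=m_1(\cdot,\pm\la,\pm\omega)-v_\la .
\]
Then ii) and the $H^{s+1}$ bound in iii) follow from Proposition \ref{prop:high}, and $w_\la=0$ outside $\ol B$ by \eqref{eq:outside}.

Let $L'_\la$ be the operator $L_\la$ of the pair $(\A_2+\nabla f,q_2)$. These operators depend on $\la$ and $\omega$ only through $\la\omega$. So for both signs we have $L'_\la v_\la=0$ and $L_{1,\la}(w_\la+v_\la)=0$. Because $\omega\cdot\bb=0$, the difference $L_{1,\la}-L'_\la$ equals $h+\bb\cdot M$. This gives i).

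The right hand side of \eqref{eq:w} is bounded in $H^s$ and supported in $\ol B$. As $w_\la$ has compact support, it is obtained by applying $G_1(\pm\la)$, for the direction $\pm\omega$, to that right hand side. Thus \eqref{eq:G} gives $|\la|\norm{w_\la}_{H^s}\le C$. Finally, $L_{1,\la}w_\la=0$ in the complement of any closed ball containing the supports of $\bb$ and $p$. This complement is connected, so $w_\la$ vanishes there by unique continuation.
\end{proof}

\section{The weighted estimate for one pair of directions}\label{sec:weighted}

Throughout this section $\K$ is a closed ball of radius $\rho$, $x_0$ is a point of $\partial\K\cap\ol B$, and $\nu$ is the outer unit normal to $\K$ at $x_0$. We move the origin to $x_0$, so that
\begin{equation}\label{eq:convex}
\nu\cdot x\le-\frac{|x|^2}{2\rho}\qquad\text{for }x\in\K .
\end{equation}
The bounds in Lemma \ref{lem:diff} ii) then hold in the unit ball around the new origin. For $\sigma>0$ and $\xi\in\R^n$ we write
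\[
\zeta=\xi+i\sigma\nu,\qquad\widehat u(\zeta)=\int e^{-i\zeta\cdot x}u(x)\,dx,\qquad\norm u_\sigma=\norm{e^{\sigma\nu\cdot x}u}_{L^2}.
\]
The measure $d\xi$ is normalized so that $\int|\widehat u(\zeta)|^2d\xi=\norm u_\sigma^2$.

The symbol $\E(\sigma)$ stands for any quantity bounded by $Ce^{-c\sigma}$ for large $\sigma$. Here $C,c>0$ are independent of $\sigma$ and $\xi$, but may depend on the fixed functions and parameters involved. Our goal is the following estimate.

\begin{Proposition}\label{prop:weighted}
Under the assumptions of Lemma \ref{lem:diff}, suppose that $\bb$ and $p$ are supported in $\K$. There is $C>0$ such that, for all large $\sigma$,
\[
\norm p_\sigma^2+\norm{\nabla\cdot\bb}_\sigma^2\le C\norm\bb_\sigma^2+\E(\sigma).
\]
\end{Proposition}

We need three lemmas. The first shows that the set of frequencies
\[
X_{\Lambda,\sigma}=\{\xi\in\R^n:|\zeta^2|\le2\Lambda|\zeta|\},\qquad1\le\Lambda\le\sigma,
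\]
on which we will have no information, carries a negligible part of the norm.

\begin{Lemma}\label{lem:bad}
Let $u\in L^2(\R^n)$ be supported in $\K$, and fix $\Lambda\ge1$ and $\eps>0$. Then
\[
\int_{X_{\Lambda,\sigma}}|\widehat u(\zeta)|^2d\xi\le\eps\norm u_\sigma^2+\E(\sigma).
\]
\end{Lemma}

\begin{proof}
We have $\zeta^2=|\xi|^2-\sigma^2+2i\sigma\nu\cdot\xi$. On $X_{\Lambda,\sigma}$ the real part gives $|\xi|^2-\sigma^2\le2\Lambda(|\xi|+\sigma)$. Hence $|\xi|\le\sigma+2\Lambda$ and $|\zeta|\le4\sigma$. The imaginary part then gives $|\nu\cdot\xi|\le4\Lambda$.

Let $u'$ be the restriction of $u$ to the slab $-t\le\nu\cdot x\le0$, extended by zero. The Cauchy--Schwarz inequality in the variable $\nu\cdot x$ and Plancherel's theorem in the remaining ones yield
\[
\int_{|\nu\cdot\xi|\le4\Lambda}|\widehat{u'}(\zeta)|^2d\xi\le C\Lambda t\norm u_\sigma^2 .
\]
Also $\norm{u-u'}_\sigma\le e^{-t\sigma}\norm u_{L^2}$. It remains to take $t$ so small that $2C\Lambda t\le\eps$.
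\end{proof}

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. For $0<\delta\le1/2$ put
\[
\chi_\delta(x)=\chi(x/\delta),\qquad\norm\varphi_{(\delta)}=\norm{\varphi(\delta\,\cdot)}_{H^s(B_2)} .
\]
Since $s>n/2$, we have $\norm{\varphi\varphi'}_{(\delta)}\le C\norm\varphi_{(\delta)}\norm{\varphi'}_{(\delta)}$ with $C$ independent of $\delta$. For $u\in L^2$ with compact support define
\[
\mathcal Mu(\xi)=\int\delta^n\br{\delta\xi'}^{-2s}|\widehat u(\zeta-\xi')|^2d\xi' .
\]

\begin{Lemma}\label{lem:symbol}
With a constant $C$ depending only on $n$ and $\chi$,
\[
|(\chi_\delta\varphi u)^\wedge(\zeta)|^2\le C\norm\varphi_{(\delta)}^2\,\mathcal Mu(\xi),\qquad\int\mathcal Mu(\xi)\,d\xi\le C\norm u_\sigma^2 .
\]
\end{Lemma}

\begin{proof}
Let $\varphi_0=\chi\,\varphi(\delta\,\cdot)$. Then $(\chi_\delta\varphi u)^\wedge(\zeta)=\int\delta^n\widehat{\varphi_0}(\delta\xi')\,\widehat u(\zeta-\xi')\,d\xi'$. By the Cauchy--Schwarz inequality its square modulus is at most $C\norm{\varphi_0}_{H^s}^2\mathcal Mu(\xi)$. The second estimate holds because $2s>n$.
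\end{proof}

\noindent The first estimate is pointwise in $\xi$, so it can be used with a different $\varphi$ for each $\xi$.

The third lemma gives local complex geometrical optics solutions \cite{SU} of the transposed operator $H_1^t=H_{-\A_1,q_1}$. As in \cite{Is}, we use H\"ormander's regular fundamental solution \cite[Theorem 3.1.1]{Ho}, in the following form. Let $P$ be a polynomial of degree two and $\widetilde P=(\sum_\alpha|\partial^\alpha P|^2)^{1/2}$. Then $P(D)$ has a fundamental solution $E$ such that, for every $\beta\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:horm}
|\widehat{\beta E}(\xi)|\le C_\beta/\widetilde P(\xi),\qquad\xi\in\R^n,
\end{equation}
with $C_\beta$ independent of $P$.

\begin{Lemma}\label{lem:cgo}
There are $\delta_0,C>0$ such that for every $\delta\le\delta_0$ and every $\eta\in\C^n$ there is $\varphi\in H^s(B_{2\delta})$ satisfying
\[
(H_1^t-\eta^2)(e^{i\eta\cdot x}\varphi)=0\quad\text{in }B_\delta,\qquad\norm{\varphi-1}_{(\delta)}\le C\delta .
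\]
\end{Lemma}

\begin{proof}
Put $\eta'=\delta\eta$ and $P(\xi)=\xi^2+2\eta'\cdot\xi$. After the dilation $x\mapsto\delta x$ we have to solve $P(D)\varphi+W\varphi=0$ in $B_1$, where
\[
W=\A'\cdot(D+\eta')+V',\qquad\norm{\A'}_{C^s}+\norm{V'}_{C^s}\le C\delta .
\]
After multiplication by a fixed cutoff we may assume that $\A'$ and $V'$ are supported in $B_2$.

Since $(\eta')^2=(\xi+\eta')^2-P(\xi)$ and $|\Im\eta'|\le|\xi+\eta'|$, we have
\[
|\eta'|^2=\Re\big((\eta')^2\big)+2|\Im\eta'|^2\le|P(\xi)|+3|\xi+\eta'|^2 .
\]
Consequently $1+|\eta'|+|\xi+\eta'|\le C\widetilde P(\xi)$. Take $\beta=1$ in $B_4$ and let $Tu=(\beta E)*u$. If $u$ is supported in $B_2$, then $P(D)Tu=u$ in $B_2$. By \eqref{eq:horm},
\[
(1+|\eta'|)\norm{Tu}_{H^s}+\norm{(D+\eta')Tu}_{H^s}\le C\norm u_{H^s}.
\]
Thus $WT$ has norm at most $C\delta$ on $H^s(\R^n)$, while $\norm{W1}_{H^s}\le C\delta(1+|\eta'|)$. For small $\delta$ the equation $u+WTu=-W1$ has a solution with $\norm u_{H^s}\le C\delta(1+|\eta'|)$, and this solution is supported in $B_2$. The function $\varphi=1+Tu$ has the required properties.
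\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Let $\delta\le\delta_0$. Constants denoted by $C$ are independent of $\delta$, and those denoted by $C_\delta$ may depend on it. Choose $\Lambda=\Lambda(\delta)\ge1$ so large that, for $|\la|\ge\Lambda$ and $\pm\Im\la>0$, Lemma \ref{lem:diff} applies and $\norm{v_\la-v_\pm}_{(\delta)}\le\delta$. For $\sigma\ge\Lambda$ and $\xi\in\R^n$ set
\[
\la=-\frac{\zeta^2}{2\omega\cdot\zeta},\qquad\eta=-\zeta-\la\omega,\qquad\text{so that }\eta^2=\la^2 .
\]
The number $\la$ is well defined and not real unless $\xi$ is a zero of the polynomial
\[
\Im\big(\zeta^2\,\ol{\omega\cdot\zeta}\big)=2\sigma(\nu\cdot\xi)(\omega\cdot\xi)-\sigma(\nu\cdot\omega)(|\xi|^2-\sigma^2).
\]
This polynomial is nonzero at $\xi=0$ if $\nu\cdot\omega\ne0$, and at $\xi=\nu+\omega$ otherwise. Its zeros therefore form a null set, which we disregard. If $\xi\notin X_{\Lambda,\sigma}$, then $|\la|>\Lambda$.

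Fix such a $\xi$, and let $\varphi$ be given by Lemma \ref{lem:cgo}. The function $e^{i\la\omega\cdot x}\chi_\delta w_\la$ has compact support in $B_\delta$. Apply $H_1-\la^2$ to it and integrate against $e^{i\eta\cdot x}\varphi$. This gives $\int e^{-i\zeta\cdot x}\varphi\,L_{1,\la}(\chi_\delta w_\la)\,dx=0$. By \eqref{eq:w}, this means that
\begin{equation}\label{eq:identity}
(\chi_\delta\varphi v_\la h)^\wedge(\zeta)=-(\chi_\delta\varphi\,Mv_\la\cdot\bb)^\wedge(\zeta)+(\varphi r_\la)^\wedge(\zeta),
\end{equation}
where
\[
r_\la=-(\Delta\chi_\delta)w_\la+2D\chi_\delta\cdot(D+\A_1+\la\omega)w_\la .
\]

By Lemma \ref{lem:diff} iii), $\norm{\varphi r_\la}_{H^s}\le C_\delta$, and $r_\la$ is supported in $\K\cap\{\delta/2\le|x|\le\delta\}$. On this set $\nu\cdot x\le-\delta^2/(8\rho)$ by \eqref{eq:convex}. Hence
\[
|(\varphi r_\la)^\wedge(\zeta)|\le C\br\xi^{-s}\norm{e^{\sigma\nu\cdot x}\varphi r_\la}_{H^s}\le\br\xi^{-s}\E(\sigma).
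\]
By Lemma \ref{lem:diff} ii), $\norm{\varphi Mv_\la}_{(\delta)}\le C_\delta$. Moreover $\norm{v_\pm-v_\pm(0)}_{(\delta)}\le C\delta$, since $v_\pm\in C^s$. Together with Lemma \ref{lem:cgo} and the choice of $\Lambda$, this gives
\[
\norm{\varphi v_\la-v_\pm(0)}_{(\delta)}\le C\delta\qquad\text{when }\pm\Im\la>0 .
\]
As $|v_\pm(0)|=1$, it follows from \eqref{eq:identity} and Lemma \ref{lem:symbol} that, for almost every $\xi\notin X_{\Lambda,\sigma}$,
\[
|(\chi_\delta h)^\wedge(\zeta)|^2\le C\delta^2\mathcal Mh(\xi)+C_\delta\,\mathcal M\bb(\xi)+\br\xi^{-2s}\E(\sigma).
\]

We integrate this over the complement of $X_{\Lambda,\sigma}$. On $X_{\Lambda,\sigma}$ we use Lemma \ref{lem:bad} with $u=\chi_\delta h$ and $\eps=\delta^2$. Since $\norm{(1-\chi_\delta)h}_\sigma\le\E(\sigma)$ by \eqref{eq:convex}, we obtain
\[
\norm h_\sigma^2\le C\delta^2\norm h_\sigma^2+C_\delta\norm\bb_\sigma^2+\E(\sigma).
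\]
Now fix $\delta$ with $C\delta^2\le1/2$ and absorb the first term on the right. Since $p$ and $\bb$ are real, $|h|^2=p^2+(\nabla\cdot\bb)^2$, and the proposition follows.
\end{proof}

\section{Uniqueness with $2n-2$ measurements}\label{sec:pairs}

We now combine the estimates given by $n-1$ pairs of directions. The parity of $n$ plays no role in this section.

\begin{Theorem}\label{thm:pairs}
Let $n\ge2$ and let $\omega_1,\dots,\omega_{n-1}\in S^{n-1}$ be linearly independent. If two admissible pairs have the same data in the directions $\pm\omega_1,\dots,\pm\omega_{n-1}$, then $q_1=q_2$ and $\A_1-\A_2=\nabla f$ for some $f$ supported in $\ol B$.
\end{Theorem}

\begin{proof}
Let $f_j$ and $\bb_j=\A_1-\A_2-\nabla f_j$ be given by Lemma \ref{lem:diff} for $\omega=\omega_j$. We must show that the compact set
\[
S=\supp p\cup\supp\bb_1\cup\dots\cup\supp\bb_{n-1}\subset\ol B
\]
is empty. Suppose that it is not. Let $\omega_n$ be a unit vector orthogonal to $\omega_1,\dots,\omega_{n-1}$. Let $\K$ be the smallest closed ball with center $-2\omega_n$ that contains $S$, and pick $x_0\in S\cap\partial\K$. The normal at $x_0$ is $\nu=(x_0+2\omega_n)/|x_0+2\omega_n|$, so $\nu\cdot\omega_n\ge1/3$. We move the origin to $x_0$ and use the notation of Section \ref{sec:weighted}.

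Put $N(\sigma)=\sum_j\norm{\bb_j}_\sigma^2$. By Proposition \ref{prop:weighted}, for large $\sigma$,
\begin{equation}\label{eq:div}
\norm p_\sigma^2+\sum_j\norm{\nabla\cdot\bb_j}_\sigma^2\le CN(\sigma)+\E(\sigma).
\end{equation}
We will show that, conversely, the divergences control $N(\sigma)$ with a small constant.

Let $1\le\Lambda\le\sigma$ and $\xi\notin X_{\Lambda,\sigma}$. All Fourier transforms below are evaluated at $\zeta$, and the constants are independent of $\Lambda$, $\sigma$ and $\xi$. Write
\[
d_j=\zeta\cdot\widehat{\bb_j}=-i(\nabla\cdot\bb_j)^\wedge,\qquad d=\sum_j|d_j|,\qquad\gamma_j=i(f_j-f_1)^\wedge .
\]
Then $\widehat{\bb_1}-\widehat{\bb_j}=\gamma_j\zeta$, and so $\zeta^2\gamma_j=d_1-d_j$. We have $|\zeta^2|>2\Lambda|\zeta|$ and $|\zeta|^2\le|\zeta^2|+2\sigma^2\le|\zeta^2|+2\sigma|\zeta|$. It follows that
\begin{equation}\label{eq:gamma}
|\zeta||\gamma_j|\le\frac d{2\Lambda},\qquad|\zeta|^2|\gamma_j|\le d+\frac{\sigma d}\Lambda\le\frac{2\sigma d}\Lambda .
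\end{equation}

Decompose $\widehat{\bb_1}=\beta+t\omega_n$, where $t\in\C$ and $\beta$ lies in the complex span of $\omega_1,\dots,\omega_{n-1}$. Since $\omega_j\cdot\widehat{\bb_j}=0$, we have $\omega_j\cdot\beta=\gamma_j\,\omega_j\cdot\zeta$ for $1\le j\le n-1$. By linear independence and \eqref{eq:gamma},
\[
|\beta|\le C|\zeta|\max_j|\gamma_j|\le Cd/\Lambda,\qquad|\zeta||\beta|\le C\sigma d/\Lambda .
\]
Next, $t\,\omega_n\cdot\zeta=d_1-\zeta\cdot\beta$ and $|\omega_n\cdot\zeta|\ge\sigma/3$. Hence $|t|\le Cd/\Lambda$. Using \eqref{eq:gamma} once more, we get
\[
|\widehat{\bb_j}|\le Cd/\Lambda\qquad\text{for all $j$ and all }\xi\notin X_{\Lambda,\sigma}.
\]

We square and integrate, and on $X_{\Lambda,\sigma}$ we apply Lemma \ref{lem:bad} with $\eps=1/4$. By \eqref{eq:div}, for each fixed $\Lambda$ and large $\sigma$,
\[
N(\sigma)\le C\Lambda^{-2}\sum_j\norm{\nabla\cdot\bb_j}_\sigma^2+\tfrac14N(\sigma)+\E(\sigma)\le\big(C'\Lambda^{-2}+\tfrac14\big)N(\sigma)+\E(\sigma).
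\]
Fixing $\Lambda$ large gives $N(\sigma)\le\E(\sigma)$, and then $\norm p_\sigma\le\E(\sigma)$ by \eqref{eq:div}.

A function with $\norm u_\sigma\le Ce^{-c\sigma}$ for all large $\sigma$ vanishes in the half space $\nu\cdot x>-c$. Thus $p$ and all the $\bb_j$ vanish near $x_0$, which contradicts $x_0\in S$. Therefore $p=0$ and $\A_1-\A_2=\nabla f_1$.
\end{proof}

\section{Removing the opposite directions}\label{sec:reduce}

For even $n$ the order $\mu=n/2-1$ in \eqref{eq:green} is an integer. The Hankel function then satisfies \cite[(10.11.7)]{DLMF}
\[
H^{(1)}_\mu(e^{i\pi l}z)=(-1)^{l\mu}\big(H^{(1)}_\mu(z)-2lJ_\mu(z)\big),\qquad l\in\Z .
\]
The factor $(-1)^{l\mu}$ cancels the one that comes from $\la^\mu$, so
\begin{equation}\label{eq:sheets}
R_0(\tau+i\pi l)=R_0(\tau)-l\,\Pi(\tau),\qquad l\in\Z,
\end{equation}
where $\Pi(\tau)$ is the convolution with the smooth function $\frac i2\big(\frac\la{2\pi|x|}\big)^\mu J_\mu(\la|x|)$.

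We also use two standard facts on Fredholm determinants, see \cite[Appendix B]{DZ}. If $T$ is of trace class with singular values $s_j(T)$, then $|\det(1+T)|\le\prod_j(1+s_j(T))$. If $1+T$ is invertible and $g\otimes\ell$ denotes the rank one operator $u\mapsto\ell(u)g$, then
\begin{equation}\label{eq:rankone}
\det(1+T+g\otimes\ell)=\det(1+T)\,\big(1+\ell((1+T)^{-1}g)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:opposite}]
Let $Z\subset\C$ be the discrete set of those $\tau$ for which one of the operators $1+\V_kR_0(\tau)$, $k=1,2$, is not invertible. With $g_k$ as in \eqref{eq:g}, set
\[
F_k(\tau,\theta,\omega)=\int e^{-ie^\tau\theta\cdot x}g_k(\tau,\omega)\,dx .
\]
These functions are holomorphic in $\tau\in\C\setminus Z$. By \eqref{eq:amp} and the hypothesis,
\begin{equation}\label{eq:F}
F_1(\tau,\theta,\omega)=F_2(\tau,\theta,\omega)\qquad\text{for all }\tau\in\C\setminus Z,\ \theta\in S^{n-1}.
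\end{equation}

Fix $\theta$, and fix a real $\tau$ such that $\tau+i\pi\Z$ does not meet $Z$. This excludes only countably many $\tau$. Let $\la=e^\tau$, and define on $L^2(B)$
\[
T_k=(1+\V_kR_0(\tau))^{-1}\V_k\Pi(\tau),\qquad\ell(u)=\int e^{-i\la\theta\cdot x}u\,dx,\qquad g_k^-=g_k(\tau,-\omega).
\]
By \eqref{eq:sheets},
\[
1+\V_kR_0(\tau+i\pi l)=(1+\V_kR_0(\tau))(1-lT_k),
\]
so $1-lT_k$ is invertible for every $l\in\Z$. If $l$ is odd, then $e^{\tau+i\pi l}=-\la$, and the incident wave in \eqref{eq:g} becomes $e^{-i\la\omega\cdot x}$. Hence
\[
F_k(\tau+i\pi l,-\theta,\omega)=\ell\big((1-lT_k)^{-1}g_k^-\big),
\]
and \eqref{eq:F} gives
\begin{equation}\label{eq:odd}
\ell\big((1-lT_1)^{-1}g_1^-\big)=\ell\big((1-lT_2)^{-1}g_2^-\big)\qquad\text{for all odd }l .
\end{equation}
We want the same identity for $l=0$.

The operator $\Pi(\tau)$ is bounded from $L^2(B)$ to $H^N(B)$ for every $N$. The singular values of the inclusion $H^N(B)\subset H^1(B)$ are $O(j^{-(N-1)/n})$, and $\V_k:H^1(B)\to L^2(B)$ is bounded. Therefore $\sum_js_j(T_k)^{1/2}<\infty$. Consider the entire functions
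\[
D_k(z)=\det(1-zT_k),\qquad N_k(z)=\det(1-zT_k+g_k^-\otimes\ell)-D_k(z).
\]
The first singular value of $-zT_k+g_k^-\otimes\ell$ is at most $C(1+|z|)$, and the $(j+1)$th is at most $|z|s_j(T_k)$. Since $\log(1+t)\le t^{1/2}$ for $t\ge0$, we obtain
\[
|D_k(z)|+|N_k(z)|\le C(1+|z|)\,e^{C|z|^{1/2}} .
\]
By \eqref{eq:rankone}, $N_k(z)=D_k(z)\,\ell((1-zT_k)^{-1}g_k^-)$ whenever $1-zT_k$ is invertible. So \eqref{eq:odd} says that the entire function $N_1D_2-N_2D_1$ vanishes at all the odd integers.

This function has order at most $1/2$. If it were not identically zero, Jensen's formula would allow it only $O(r^{1/2})$ zeros in the disc $|z|\le r$. Thus it vanishes identically. At $z=0$ we have $D_k=1$, and we get $\ell(g_1^-)=\ell(g_2^-)$. By \eqref{eq:amp} this is
\[
a_{\A_1,q_1}(\la,\theta,-\omega)=a_{\A_2,q_2}(\la,\theta,-\omega).
\]
The excluded values of $\la$ are recovered by continuity.
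\end{proof}

\noindent For odd $n$ the kernel \eqref{eq:green} is a single valued function of $\la$, and the argument produces only one relation in place of the infinitely many in \eqref{eq:odd}. This is the only point of the paper where the parity of $n$ is used.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For odd $n$ this is Theorem \ref{thm:pairs}. For even $n$, Theorem \ref{thm:opposite} provides the directions $-\omega_1,\dots,-\omega_{n-1}$, and Theorem \ref{thm:pairs} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
By Theorem \ref{thm:opposite} we may use Lemma \ref{lem:diff}. The form $\bb$ is closed and compactly supported, and $n\ge2$, so $\bb=\nabla u$ with $u$ compactly supported. From $\omega\cdot\nabla u=0$ we get $u=0$, and hence $\bb=0$. If $p\ne0$, take a closed ball $\K\supset\supp p$ with a point $x_0\in\partial\K\cap\supp p$. Proposition \ref{prop:weighted} gives $\norm p_\sigma\le\E(\sigma)$. Then $p$ vanishes near $x_0$, a contradiction.
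\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
After a rotation we may assume that $\Omega$ is orthogonal to $e_1$ and $e_2$. Take a nonzero real $u\in C_c^\infty(B)$ and let
\[
\A=(-\partial_2u,\partial_1u,0,\dots,0),\qquad q=-|\A|^2 .
\]
Then $q\ne0$. Also $d\A\ne0$, since its $dx_1\wedge dx_2$ component is $(\partial_1^2+\partial_2^2)u$. As $\nabla\cdot\A=0$, we have $H_{\A,q}=-\Delta+2\A\cdot D$. For $\omega\in\Omega$ we have $\omega\cdot\A=0$, so $e^{i\la\omega\cdot x}$ solves $(H_{\A,q}-\la^2)\psi=0$ for every $\la$. The scattered wave is therefore zero.
\end{proof}

\appendix
\section{High frequency estimates}\label{app}

Here we prove Proposition \ref{prop:high}. We start from the following special case of \cite[Theorem 1.1]{MPSres}. For $n\ge2$, an admissible pair and $r\ge1$, there are $E_0,C>0$ such that
\begin{equation}\label{eq:lap}
\norm{1_{B_r}(H-E)^{-1}1_{B_r}}_{L^2\to L^2}\le C(\Re E)^{-1/2}\qquad\text{if }\Re E\ge E_0,\quad0<|\Im E|\le1 .
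\end{equation}
We use coordinates $x=(y,z)$ with $z=\omega\cdot x$ and $y\in\R^{n-1}$.

\subsection*{The estimate in $L^2$}
Let $T(\la)=\la\,1_{B_r}G(\la)1_{B_r}$. If $\Lambda_0$ is large, $T$ is holomorphic in a neighborhood of $\{\Im\la>0,\ |\la|\ge\Lambda_0\}$. At each point of this set, either \eqref{eq:lap} applies to $E=\la^2$, or $\la^2$ is at distance at least $1$ from the spectrum of $H$. In the first case $\Im\la\le1$ and $\norm{T(\la)}\le C$. In both cases $\norm{T(\la)}\le C|\la|e^{2r\Im\la}$.

Next let $\la=it$ with $t\ge\Lambda_0\ge1+\norm q_{L^\infty}$. For $u\in H^2(\R^n)$ and a bounded real Lipschitz function $\phi$, integration by parts gives
\[
\Re\big(e^{2\phi}(H+t^2)u,u\big)=\norm{(D+\A)(e^\phi u)}_{L^2}^2+\int(q+t^2-|\nabla\phi|^2)|e^\phi u|^2dx .
\]
Take $\phi=(t-1)\max(-r,\min(z,r))$. Then $q+t^2-|\nabla\phi|^2\ge t$, so $t\norm{e^\phi u}_{L^2}\le\norm{e^\phi(H+t^2)u}_{L^2}$. Since $G(it)=e^{tz}R(it)e^{-tz}$ and $|\phi-tz|\le r$ in $B_r$, it follows that $\norm{T(it)}\le e^{2r}$.

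Thus $T$ has exponential growth in the two regions $\{\pm\Re\la>0,\ \Im\la>0,\ |\la|>\Lambda_0\}$, and it is uniformly bounded as one approaches their boundaries. Each region lies in a quadrant, so $T$ is bounded in both by the Phragm\'en--Lindel\"of principle. This is \eqref{eq:G} for $l=0$.

\subsection*{Higher derivatives}
Let $1\le l\le s+1$, $|\alpha|=l$ and $u=G(\la)F$. By elliptic regularity $e^{i\la z}u\in H^{l+2}(\R^n)$, and therefore
\[
\partial^\alpha u=G(\la)\big(\partial^\alpha F-[\partial^\alpha,L_\la]u\big).
\]
The commutator term is supported in $B$, and its $L^2$ norm is at most $C\norm u_{H^l(B)}+C|\la|\norm u_{H^{l-1}(B)}$. The case $l=0$ now gives
\[
\norm u_{H^l(B_r)}\le C|\la|^{-1}\big(\norm F_{H^l}+\norm u_{H^l(B_r)}\big)+C\norm u_{H^{l-1}(B_r)} .
\]
After increasing $\Lambda_0$, we obtain \eqref{eq:G} by induction on $l$. Since $m-1=-G(\la)(V+2\la\omega\cdot\A)$, the function $m$ is bounded in $H^{s+1}(B_r)$.

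\subsection*{The limit of $m$}
By compactness, any sequence with $|\la|\to\infty$ and $\Im\la>0$ has a subsequence along which $m$ converges in $H^s_{\mathrm{loc}}(\R^n)$ to some $m_\infty$. Dividing $L_\la m=0$ by $\la$, we find $\omega\cdot(D+\A)m_\infty=0$. It is enough to show that $m_\infty=1$ for $z<-1$, for then this transport equation gives $m_\infty=e^{-if_\omega}$.

The function $u_\la=(2\A\cdot D+V+2\la\omega\cdot\A)m$ is supported in $B$ and satisfies $\norm{u_\la}_{H^1}\le C|\la|$. Moreover
\[
m-1=-e^{-i\la z}(-\Delta-\la^2)^{-1}e^{i\la z}u_\la .
\]
Let $\mathcal F$ be the Fourier transform in $y$, with dual variable $\xi'$, and let $\kappa=(\la^2-|\xi'|^2)^{1/2}$ with $\Im\kappa>0$. For $z<-1$,
\[
\mathcal F(m-1)(\xi',z)=-\frac i{2\kappa}\int_{-1}^1e^{i(\la+\kappa)(z'-z)}\mathcal Fu_\la(\xi',z')\,dz' .
\]
Since $\Im\kappa^2=\Im\la^2$, the numbers $\la$ and $\kappa$ lie in the same closed quadrant, so $|\la+\kappa|\ge|\la|$. Also
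\[
|\kappa|^2=\big|\la-|\xi'|\big|\,\big|\la+|\xi'|\big|\ge|\la|\,\big||\la|-|\xi'|\big| .
\]
One integration by parts in $z'$ yields
\[
|\mathcal F(m-1)(\xi',z)|\le\frac{C\norm{u_\la}_{H^1}}{|\kappa||\la|}\le C|\la|^{-1/2}\big||\la|-|\xi'|\big|^{-1/2}.
\]
The integral of the last factor against the modulus of a Schwartz function of $\xi'$ is bounded uniformly in $\la$. Hence $m(\cdot,z)\to1$ in the sense of distributions for each $z<-1$. This completes the proof of Proposition \ref{prop:high}. \qed

\begin{thebibliography}{99}

\bibitem{BCLMRV} J. A. Barcel\'o, C. Castro, T. Luque, C. J. Mero\~no, A. Ruiz and M. C. Vilela, \emph{Uniqueness for the inverse fixed angle scattering problem}, J. Inverse Ill-Posed Probl. 28 (2020); arXiv:1811.03443.

\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, \emph{Uniqueness in the large of a class of multidimensional inverse problems}, Dokl. Akad. Nauk SSSR 260 (1981), 269--272.

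\bibitem{CH} T. J. Christiansen and P. D. Hislop, \emph{Some remarks on resonances in even-dimensional Euclidean scattering}, Trans. Amer. Math. Soc. 368 (2016), 1361--1385.

\bibitem{DLMF} \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, American Mathematical Society, 2019.

\bibitem{Ho} L. H\"ormander, \emph{Linear partial differential operators}, Springer, 1963. See also \emph{The analysis of linear partial differential operators II}, Section 10.2.

\bibitem{HZZZ} G. Hu, Y. Zhang, T. Zheng and J. Zou, \emph{A Paley--Wiener-type theorem with applications to inverse medium scattering for the Schr\"odinger equation}, arXiv:2610.39142.

\bibitem{Is} V. Isakov, \emph{Completeness of products of solutions and some inverse problems for PDE}, J. Differential Equations 92 (1991), 305--316.

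\bibitem{KRS} V. Krishnan, Rakesh and S. Senapati, \emph{Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients}, SIAM J. Math. Anal. 53 (2021); arXiv:2010.11726.

\bibitem{MS} S. Ma and M. Salo, \emph{Fixed angle inverse scattering in the presence of a Riemannian metric}, arXiv:2008.07329.

\bibitem{MPSres} C. J. Mero\~no, L. Potenciano-Machado and M. Salo, \emph{Resolvent estimates for the magnetic Schr\"odinger operator in dimensions $\ge2$}, Rev. Mat. Complut. 33 (2020); arXiv:1904.00693.

\bibitem{MPS} C. J. Mero\~no, L. Potenciano-Machado and M. Salo, \emph{The fixed angle scattering problem with a first order perturbation}, Ann. Henri Poincar\'e 22 (2021); arXiv:2009.13315.

\bibitem{RS1} Rakesh and M. Salo, \emph{The fixed angle scattering problem and wave equation inverse problems with two measurements}, Inverse Problems 36 (2020), 035005.

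\bibitem{RS2} Rakesh and M. Salo, \emph{Fixed angle inverse scattering for almost symmetric or controlled perturbations}, SIAM J. Math. Anal. 52 (2020), 5467--5499.

\bibitem{Ramm} A. G. Ramm, \emph{Uniqueness of the solution to inverse scattering problem with scattering data at a fixed direction of the incident wave}, arXiv:1012.2779.

\bibitem{Si} S. Si, \emph{Determination of the potential by a fixed angle scattering data}, arXiv:2506.21251.

\bibitem{St} P. Stefanov, \emph{Generic uniqueness for two inverse problems in potential scattering}, Comm. Partial Differential Equations 17 (1992), 55--68.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem{Ya} D. R. Yafaev, \emph{Mathematical scattering theory: analytic theory}, American Mathematical Society, 2010.

\end{thebibliography}

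\end{document}
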